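\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\id}{id}
\newcommand{\rD}{\overline{\Delta}}

\begin{document}

\title[The structure theorem for connected graded Hopf algebras]{A short proof of the structure theorem for connected graded Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou, Shen and Lu proved that a connected graded Hopf algebra over a field of characteristic $0$ has an ordered family of homogeneous PBW generators whose coproducts and commutators are triangular. We give a short and self-contained proof of this theorem, with no finiteness hypothesis. Free algebras, Lyndon words and leading terms are not used. Instead, the homogeneous elements of the Hopf algebra itself are ordered, each being placed as early as its coproduct allows. The generators are then the elements that are not generated by their predecessors.
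\end{abstract}

\maketitle

\section*{Introduction}

Connected Hopf algebras form one of the more tractable families in the study of Hopf algebras of finite Gelfand-Kirillov dimension (GK dimension, for short). Over an algebraically closed field of characteristic $0$, those of GK dimension at most four were classified in \cite{Zh, WZZ}. Brown, O'Hagan, Zhang and Zhuang \cite{BOZZ} studied the ones that can be built from the base field by successive Ore extensions, and Brown, Gilmartin and Zhang \cite{BGZ} studied the graded ones. The basic structural result in the graded case is due to Zhou, Shen and Lu \cite[Theorem A]{ZSL}. The purpose of this paper is to give it a simpler proof.

We call a Hopf algebra $H=\bigoplus_{n\geq 0}H_n$ \emph{connected graded} if its structure maps respect the grading and $H_0$ is the base field $k$. The components $H_n$ may have infinite dimension.

\begin{maintheorem}[Theorem \ref{structure}]\label{main-A}
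Let $H$ be a connected graded Hopf algebra over a field $k$ of characteristic $0$. There are a totally ordered set $\Gamma$ and homogeneous elements $z_\gamma\in H$ $(\gamma\in\Gamma)$ of positive degree with the following properties, in which $H^{<\gamma}$ is the subalgebra generated by the $z_\delta$ with $\delta<\gamma$:
\begin{enumerate}
\item for all $\gamma\in\Gamma$,
\[
\Delta(z_\gamma)-1\otimes z_\gamma-z_\gamma\otimes 1\ \in \bigoplus_{i,j>0,\ i+j=\deg(z_\gamma)}(H^{<\gamma})_i\otimes (H^{<\gamma})_j;
\]
\item $z_\gamma z_\delta-z_\delta z_\gamma\in (H^{<\gamma})_{\deg(z_\gamma)+\deg(z_\delta)}$ whenever $\delta<\gamma$;
\item the ordered monomials $z_{\gamma_1}\cdots z_{\gamma_n}$, where $n\geq 0$ and $\gamma_1\leq\cdots\leq\gamma_n$, form a basis of $H$.
\end{enumerate}
Furthermore, $\gkdim H=\#\Gamma$ if $\Gamma$ is finite, and $\gkdim H=\infty$ otherwise.
\end{maintheorem}

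Its main consequence \cite[Theorem B]{ZSL} can be read off from our proof as well.

\begin{maintheorem}[Theorem \ref{IHOE}]\label{main-B}
If in addition $\gkdim H=d<\infty$, then $H$ is an iterated Hopf Ore extension of $k$. In fact $H=k[z_1][z_2;\delta_2]\cdots[z_d;\delta_d]$, where $z_1,\dots,z_d$ are the generators of Theorem \ref{main-A} in increasing order, the $\delta_i$ are derivations, and every stage of the tower is a graded Hopf subalgebra.
\end{maintheorem}

The proof in \cite{ZSL} adapts the method of Kharchenko \cite{Kh} and Ufer \cite{Uf}. It presents $H$ as a quotient of a free algebra, lifts the comultiplication, and takes as generators the standard bracketings of the irreducible Lyndon words. This requires the combinatorics of Lyndon words, an expansion of the coproducts of powers of bracketed words, and a separate section of leading-word arguments. The theorem was extended to pairs of Hopf subalgebras by Li and Zhou \cite{LZ}, and to coideal subalgebras and braided bialgebras by Zhou \cite{Zhou}. Both extensions rest on the same method, and the recent paper of Yu and Zhou \cite{YZ} quotes the theorem as an outcome of it. We know of no earlier proof that avoids Lyndon words.

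Our argument takes place inside $H$ and has three steps. First, we order \emph{all} the nonzero homogeneous elements of positive degree, one degree at a time. Each new element $y$ is inserted at the earliest position at which its reduced coproduct $\Delta(y)-1\otimes y-y\otimes 1$ can be written in terms of its predecessors. Second, if $a$ is generated by the predecessors of $x$, then the reduced coproduct of $xa-ax$ can also be written in terms of them, so $xa-ax$ has automatically been placed before $x$. Third, if $x$ is not generated by its predecessors, then the coproduct provides a derivation $\partial/\partial x$, which shows that the powers of $x$ are independent over them. These elements $x$ are the required generators. Apart from the well-ordering principle, the proof uses no outside result.

The order in the first step is the ingredient that we believe to be new. The other ideas have precedents. Adjoining one element at a time to a Hopf subalgebra containing its reduced coproduct goes back to the classical structure theory of commutative Hopf algebras; see \cite{MM}. Placing a commutator before the larger of its two entries is the pattern of Hall sets and Lazard elimination \cite{Re}, and of Lyndon words in \cite{Kh, ZSL}; here it follows from the insertion rule. The identity for the coproduct of a commutator is standard, and a form of it is used in \cite[Section 2]{ZSL}. Operators $(\id\otimes f)\circ\Delta$ are a familiar means of proving linear independence, and they serve this purpose in \cite[Section 4]{ZSL}. We need only one such operator for each generator, and it is a derivation.

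Section \ref{section-order} constructs the order, Section \ref{section-adjoin} carries out the second and third steps, and Section \ref{section-structure} deduces the two theorems.

From now on $H$ is a connected graded Hopf algebra over $k$, with comultiplication $\Delta$ and counit $\varepsilon$. The characteristic of $k$ is arbitrary unless it is specified. Subalgebras contain $1$, the subalgebra generated by a subset $S$ is written $\langle S\rangle$, and $[a,b]=ab-ba$. For a graded subspace $A$ we put $A_{\leq n}=\bigoplus_{i\leq n}A_i$.

\section{An order on the homogeneous elements}\label{section-order}

This section contains the only construction in the paper. For $h\in H_n$ with $n\geq 1$, put $\rD(h)=\Delta(h)-1\otimes h-h\otimes 1$. By the counit axiom, $\rD(h)$ lies in the sum of the $H_i\otimes H_j$ with $i,j>0$ and $i+j=n$. So for every graded subspace $A$ of $H$,
\begin{equation}\label{degree}
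\rD(h)\in A\otimes A\quad\Longleftrightarrow\quad \rD(h)\in\bigoplus_{i,j>0,\ i+j=n}A_i\otimes A_j .
\end{equation}

Let $Y$ be the set of all nonzero homogeneous elements of $H$ of positive degree. Let $Y_n$, $Y_{<n}$ and $Y_{\leq n}$ be its subsets of elements of degree $n$, $<n$ and $\leq n$. Given a total order on $Y$ and an element $x\in Y$, we define the graded subalgebras
\[
A^{<x}=\langle\, y\in Y \mid y<x\,\rangle,\qquad A^{\leq x}=\langle\, y\in Y \mid y\leq x\,\rangle .
\]
An \emph{initial segment} of a well-ordered set is a downward closed subset, possibly empty or the whole set. The initial segments are well ordered by inclusion.

\begin{lemma}\label{order}
There is a total order on $Y$ such that:
\begin{enumerate}
\item[(O1)] each $Y_{\leq n}$ is well ordered;
\item[(O2)] $\rD(y)\in A^{<y}\otimes A^{<y}$ for all $y\in Y$;
\item[(O3)] if $x,y\in Y$, $\deg(y)>\deg(x)$ and $\rD(y)\in A^{<x}\otimes A^{<x}$, then $y<x$.
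\end{enumerate}
\end{lemma}

\begin{proof}
We start from $Y_{<1}=\emptyset$. Suppose that $Y_{<n}$ has been well ordered. To each element of $Y_{\leq n}$ we attach an initial segment of $Y_{<n}$:
\begin{itemize}
\item for $x\in Y_{<n}$, let $I(x)$ be the set of predecessors of $x$ in $Y_{<n}$;
\item for $y\in Y_n$, let $I(y)$ be the smallest initial segment $I$ with $\rD(y)\in\langle I\rangle\otimes\langle I\rangle$. It exists because $I=Y_{<n}$ has this property.
\end{itemize}
Now insert each $y\in Y_n$ in the gap just above $I(y)$. To be precise, compare two elements of $Y_{\leq n}$ by inclusion of their segments. Among the elements with a given segment, choose any well order in which the member of $Y_{<n}$, if there is one, comes last. This is a well order on $Y_{\leq n}$ extending that of $Y_{<n}$, and
\begin{equation}\label{rule}
y<x\quad\Longleftrightarrow\quad I(y)\subseteq I(x)\qquad\qquad(x\in Y_{<n},\ y\in Y_n).
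\end{equation}
The union of these orders over all $n$ is a total order on $Y$ satisfying (O1).

Let $y\in Y_n$. By \eqref{rule}, every element of $I(y)$ precedes $y$, and (O2) follows. Suppose that $x\in Y_{<n}$ and $\rD(y)\in A^{<x}\otimes A^{<x}$. The algebras $A^{<x}$ and $\langle I(x)\rangle$ agree in degrees $<n$, so $\rD(y)\in\langle I(x)\rangle\otimes\langle I(x)\rangle$ by \eqref{degree}. The minimality of $I(y)$ gives $I(y)\subseteq I(x)$, that is, $y<x$. This proves (O3).
\end{proof}

\begin{example}
Let $H$ be the enveloping algebra of the Heisenberg Lie algebra in characteristic $0$, with $a,b$ in degree $1$ and $c=[b,a]$ in degree $2$. Take a well order on $Y_1$ that begins with $a<b$. We have $\rD(c)=0$, $\rD(a^2)=2a\otimes a$ and $\rD(ab)=a\otimes b+b\otimes a$. The segments attached to $c$, $a^2$ and $ab$ are therefore $\emptyset$, $\{a\}$ and $\{a,b\}$, and $c<a<a^2<b<ab$.
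\end{example}

\section{Adjoining one element}\label{section-adjoin}

Fix an order on $Y$ as in Lemma \ref{order} for the rest of the paper. In this section we show that, in characteristic $0$, the algebra $A^{\leq x}$ is either $A^{<x}$ or an Ore extension of it. Both algebras are subbialgebras of $H$, since by (O2) each contains the tensor factors of the coproducts of its generators.

\begin{lemma}\label{commutator}
Let $x\in Y$ and $A=A^{<x}$. Then $[x,A]\subseteq A$. Hence $A^{\leq x}=\sum_{i\geq 0}Ax^i$.
\end{lemma}

\begin{proof}
We prove that $[x,a]\in A$ for $a\in A_m$ by induction on $m$, the case $m=0$ being trivial. Let $m\geq 1$. Expanding $\Delta([x,a])=[\Delta(x),\Delta(a)]$ gives
\[
\rD([x,a])=[1\otimes x+x\otimes 1,\ \rD(a)]+[\rD(x),\ \Delta(a)].
\]
The second bracket lies in $A\otimes A$, because both of its entries do. By \eqref{degree}, $\rD(a)$ is a sum of tensors $a'\otimes a''$ with $a',a''\in A$ homogeneous of degree $<m$. So the first bracket is a sum of terms $[x,a']\otimes a''+a'\otimes[x,a'']$, which lie in $A\otimes A$ by induction. Thus $\rD([x,a])\in A\otimes A$. If $[x,a]\neq 0$, then it is an element of $Y$ of degree greater than $\deg(x)$, and $[x,a]<x$ by (O3). In either case $[x,a]\in A$.

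It follows that $\sum_{i\geq 0}Ax^i$ is stable under left multiplication by $x$ and by $A$. As it contains $1$, it equals $A^{\leq x}$.
\end{proof}

\begin{lemma}\label{independence}
Suppose that $k$ has characteristic $0$. Let $x\in Y$ and $A=A^{<x}$. If $x\notin A$, then $1,x,x^2,\dots$ are left linearly independent over $A$.
\end{lemma}

\begin{proof}
Put $B=A^{\leq x}$ and $d=\deg(x)$, so that $B_i=A_i$ for $i<d$. Since $x\notin A_d$, there is a linear map $f\colon B\to k$ with $f(x)=1$ that vanishes on $A$ and on all $B_i$ with $i\neq d$. A product of two homogeneous elements of $B$ of positive degree either has degree $\neq d$ or lies in $A$, so $f$ kills it. As $f(1)=0$ too, we get
\[
f(bc)=f(b)\varepsilon(c)+\varepsilon(b)f(c)\qquad (b,c\in B).
\]
Since $\Delta$ is multiplicative, the map $\partial=(\id\otimes f)\circ\Delta\colon B\to B$ therefore satisfies $\partial(bc)=\partial(b)c+b\,\partial(c)$. We have $\partial(A)=0$ because $\Delta(A)\subseteq A\otimes A$, and $\partial(x)=1$ by (O2). Hence $\partial(ax^i)=i\,ax^{i-1}$ for $a\in A$ and $i\geq 1$. Applying $\partial^m$ to a relation $a_0+a_1x+\dots+a_mx^m=0$ with $a_i\in A$ gives $m!\,a_m=0$. So $a_m=0$, and by descending induction all the $a_i$ vanish.
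\end{proof}

\section{The structure of connected graded Hopf algebras}\label{section-structure}

It remains to discard the redundant elements of $Y$. Set
\[
\Gamma=\{\,x\in Y\mid x\notin A^{<x}\,\},
\]
with the order inherited from $Y$, and set $z_\gamma=\gamma$ for $\gamma\in\Gamma$.

\begin{theorem}\label{structure}
If $k$ has characteristic $0$, then the family $\{z_\gamma\}_{\gamma\in\Gamma}$ has all the properties stated in Theorem \ref{main-A}.
\end{theorem}

\begin{proof}
\emph{Spanning.} For $x\in Y$, let $W^{<x}$ and $W^{\leq x}$ be the spans of the ordered monomials in the $z_\gamma$ with $\gamma<x$ and with $\gamma\leq x$, respectively. Fix $n\geq 1$. We claim that
\begin{equation}\label{span}
(A^{\leq x})_{\leq n}\subseteq W^{\leq x}\qquad\text{for all } x\in Y_{\leq n}.
\end{equation}
By (O1) we may argue by induction on $x\in Y_{\leq n}$. Put $A=A^{<x}$. An element of $A_{\leq n}$ is a polynomial in finitely many elements of $Y_{\leq n}$ that precede $x$. So it is a scalar, or it lies in $(A^{\leq y})_{\leq n}$ with $y$ the last of these elements. By induction, $A_{\leq n}\subseteq W^{<x}$. If $x\notin\Gamma$, then $A^{\leq x}=A$ and \eqref{span} holds. If $x\in\Gamma$, then Lemma \ref{commutator} gives
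\[
(A^{\leq x})_{\leq n}\subseteq\sum_{i\geq 0}A_{\leq n}\,x^i\subseteq\sum_{i\geq 0}W^{<x}x^i=W^{\leq x}.
\]
This proves \eqref{span}. In particular $y\in W^{\leq y}$ for every $y\in Y$, so the ordered monomials span $H$.

\emph{Properties (1) and (2).} Since $y\in W^{\leq y}$ for every $y\in Y$, the generators of $A^{<\gamma}$ lie in $H^{<\gamma}$. The reverse inclusion is clear, so
\begin{equation}\label{same}
A^{<\gamma}=H^{<\gamma}\qquad(\gamma\in\Gamma).
\end{equation}
Now (1) follows from (O2) and \eqref{degree}, and (2) follows from Lemma \ref{commutator}.

\emph{Independence.} We show by induction on $r$ that for any $\gamma_1<\dots<\gamma_r$ the ordered monomials in $z_{\gamma_1},\dots,z_{\gamma_r}$ are linearly independent. The case $r=0$ is trivial. For $r\geq 1$, write a linear relation among them as $\sum_i a_iz_{\gamma_r}^i=0$, where each $a_i$ is a combination of ordered monomials in $z_{\gamma_1},\dots,z_{\gamma_{r-1}}$. Then $a_i\in A^{<\gamma_r}$, so every $a_i$ is zero by Lemma \ref{independence}. By induction the relation is trivial. This completes the proof of (3).

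\emph{GK dimension.} By definition, $\gkdim H$ is the supremum of $\limsup_{n}\log_n\dim V^n$ over the finite-dimensional subspaces $V$ of $H$ that contain $1$. If $V$ is spanned by $1$ and $d$ distinct generators $z_\gamma$, then $\dim V^n\geq\binom{n+d}{d}$ by (3). Thus $\gkdim H\geq d$ whenever $\Gamma$ has at least $d$ elements. Suppose now that $\#\Gamma=d$ is finite. Any $V$ lies in some $H_{\leq D}$, and then $\dim V^n\leq\dim H_{\leq nD}\leq(nD+1)^d$ by (3). Thus $\gkdim H\leq d$.
\end{proof}

\begin{theorem}\label{IHOE}
Suppose that $k$ has characteristic $0$ and $\gkdim H=d<\infty$. List the elements of $\Gamma$ as $z_1<\dots<z_d$ and put $H^{\leq i}=\langle z_1,\dots,z_i\rangle$. Then
\[
k=H^{\leq 0}\subset H^{\leq 1}\subset\dots\subset H^{\leq d}=H
\]
is a chain of graded Hopf subalgebras, and $H^{\leq i}=H^{\leq i-1}[z_i;\delta_i]$ with $\delta_i=[z_i,-]$ for $1\leq i\leq d$.
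\end{theorem}

\begin{proof}
Theorem \ref{structure} shows that $\#\Gamma=d$ and $H^{\leq d}=H$. By \eqref{same} we have $H^{\leq i-1}=A^{<z_i}$ and $H^{\leq i}=A^{\leq z_i}$. Lemmas \ref{commutator} and \ref{independence} then say that $\delta_i$ is a derivation of $H^{\leq i-1}$, and that $H^{\leq i}$ is a free left $H^{\leq i-1}$-module on the powers of $z_i$. This is the asserted Ore extension. Finally, a graded subbialgebra of $H$ is stable under the antipode $S$. Indeed, if $h$ is homogeneous of positive degree and $\rD(h)=\sum h'\otimes h''$, then $S(h)=-h-\sum S(h')h''$, and induction on the degree applies.
\end{proof}

We close with two variants of the argument.

\begin{remark}
Let $K$ be a graded Hopf subalgebra of $H$, and let $\langle S\rangle$ mean the subalgebra generated by $K\cup S$ throughout. The three lemmas and their proofs are unchanged. In the proof of Theorem \ref{structure}, let $H^{<\gamma}$ also contain $K$, and take scalars and linear combinations on the left over $K$. We obtain a family that satisfies (1) and (2), and whose ordered monomials are a basis of $H$ as a left $K$-module. This is a relative PBW basis of the kind constructed in \cite{LZ}.
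\end{remark}

\begin{remark}
Let $k$ have characteristic $p>0$, and let $x\in Y$ and $A=A^{<x}$. Put $u=1\otimes x+x\otimes 1$ and $w=\rD(x)\in A\otimes A$. Jacobson's formula \cite[Chapter V, \S 7]{J} states that $(u+w)^p-u^p-w^p$ is a linear combination of iterated commutators of length $p$ in $u$ and $w$. These lie in $A\otimes A$ by Lemma \ref{commutator}. Hence $\rD(x^p)\in A\otimes A$, and (O3) gives $x^p\in A$. If $x\notin A$, the proof of Lemma \ref{independence} shows that $1,x,\dots,x^{p-1}$ are left linearly independent over $A$. The proof of Theorem \ref{structure} now yields (1) and (2), together with $z_\gamma^p\in H^{<\gamma}$, and shows that the ordered monomials with all exponents $<p$ form a basis of $H$. Compare \cite[Theorem C]{Zhou}.
\end{remark}

\end{document}
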